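\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hD}{\hat\Delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Bounding flows for spherical spin glasses via Bernstein's inequality}
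\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounding flows theorem of Ben Arous, Gheissari and Jagannath. This theorem states that, along Langevin dynamics for the spherical $p$-spin model and from any starting point, the energy and the squared norm of its gradient asymptotically obey a closed system of differential inequalities. The proof rests on Bernstein's inequality for trigonometric polynomials, which shows that the Langevin generator preserves the class of bounded polynomials of bounded degree, uniformly in the dimension. No Sobolev estimate for the Hamiltonian has to be proved separately, and the limiting trajectories turn out to be smooth. We also deduce from a single Lyapunov function that the dynamics quickly reaches, and stays at, low energies and large gradients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

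The purpose of this paper is to give an elementary proof of the main theorem of Ben Arous, Gheissari and Jagannath \cite{BGJ} on the short-time dynamics of spherical spin glasses.

Fix an integer $p\geq1$. On the sphere $\cS^N=\{x\in\R^N:|x|^2=N\}$, the $p$-spin Hamiltonian is
\[
H(x)=N^{-(p-1)/2}\sum_{i_1,\ldots,i_p=1}^N J_{i_1,\ldots,i_p}\,x_{i_1}\cdots x_{i_p}\,,
\]
with independent standard Gaussian couplings $J$, whose law we denote by $\prob$. Langevin dynamics at inverse temperature $\beta>0$ is the diffusion $X_t$ on $\cS^N$ with generator
\[
L=\Delta-\beta\g{\nabla H,\nabla\,\cdot\,}\,,
\]
where $\nabla$ and $\Delta$ are the spherical gradient and Laplacian. We write $Q_x$ for its law, given $H$, when $X_0=x$. The observables of interest, and their evolution, are
\[
\su=-\frac HN\,,\qquad \sv=\frac{|\nabla H|^2}{N}\,,\qquad U_N(t)=\big(\su(X_t),\sv(X_t)\big)\,.
\]

\subsection{Bounding flows}
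Let $G(x)$ be the Euclidean Hessian of $H$ at $x$, restricted to $T_x\cS^N$, and set
\[
Z_N=\sup_{x\in\cS^N}|G(x)|_{op}\,,\qquad \lambda_p=\limsup_{N\to\infty}\E Z_N\,.
\]
We will see that $\lambda_p<\infty$. Fix any finite $\Lambda_p\geq\lambda_p$ and define
\begin{align*}
\cF_1(u,v)&=-pu+\beta v\,,\\
\cF_2^L(u,v)&=2p(p-1)-2(p-1)v+2pu(pu-\beta v)-2\beta\Lambda_pv\,,\\
\cF_2^U(u,v)&=2p(p-1)-2(p-1)v+2pu(pu-\beta v)+2\beta\Lambda_pv\,.
\end{align*}

\begin{theorem}[Bounding flows]\label{thm:main}
There is a constant $K=K(p)$ such that the following holds $\prob$-almost surely. For all $\beta,T>0$ and every sequence $x_N\in\cS^N$, possibly depending on $H$, the laws of $U_N$ under $Q_{x_N}$ form a tight sequence of measures on $C([0,T])^2$. Under any limit law, the path $U=(u,v)$ is almost surely infinitely differentiable, stays in $W=[-K,K]\times[0,p^2K^2]$, and satisfies
\begin{equation}\label{eq:main}
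\dot u=\cF_1(u,v)\,,\qquad \cF_2^L(u,v)\leq\dot v\leq\cF_2^U(u,v)\,.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{BGJ}, where the paths are shown to be $C^1$ and any $\Lambda_p>\lambda_p$ is allowed.

\begin{remark}
Any upper bound on $\lambda_p$ can serve as $\Lambda_p$. One such bound, $p(p+1)$ times the limiting ground state energy, follows from \eqref{eq:Z-bound} below. A smaller closed-form value is proposed in \cite[Remark 1.3]{BGJ}. We make no claim for that value: Appendix~\ref{app} shows that for $p=3$ it lies below $\lambda_p$.
\end{remark}

\subsection{Two consequences}
The two applications in the introduction of \cite{BGJ} can be read off directly from \eqref{eq:main}. For $p\geq2$, let
\[
u_c=\beta\Big(1+\frac{\beta\Lambda_p}{p-1}\Big)^{-1}\,,\qquad v_c=\frac{pu_c}{\beta}\,.
\]
The first application is \cite[Theorem 1.2]{BGJ}, here with an explicit dependence of $T_0$ on $\eps$.

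\begin{theorem}[Descent and avoidance of critical points]\label{thm:descent}
Let $p\geq2$ and $\beta>0$. There is $C=C(p,\beta,\Lambda_p)$ such that $\prob$-almost surely, for all $\eps\in(0,1)$ and $T>T_0:=C\log(2/\eps)$,
\[
\lim_{N\to\infty}\inf_{x\in\cS^N}Q_x\big(\su(X_t)>u_c-\eps\text{ and }\sv(X_t)>v_c-\eps\text{ for all }t\in[T_0,T]\big)=1\,.
\]
\end{theorem}

The second concerns starting points in $\Omega_N=\{x:\su(x)>\eta,\ \sv(x)<\delta\}$, that is, near-critical points of negative energy. An infimum of probabilities over the empty set is taken to be $1$.

\begin{theorem}[Climbing away from critical points]\label{thm:climb}
Let $p\geq2$, $\beta,\eta>0$ and $0<\delta<p\eta/\beta$. There are $c,\rho>0$ such that $\prob$-almost surely, for every $\tau\in(0,\rho)$,
\[
\lim_{N\to\infty}\inf_{x\in\Omega_N}Q_x\big(H(X_t)-H(X_0)>ctN\text{ for all }t\in[\tau,\rho]\big)=1\,.
\]
If $\cF_2^L>0$ on $[\eta,\infty)\times[0,\delta]$, which is the case when $\delta\leq v_c$, then the same holds with $|\nabla H|^2$ in place of $H$.
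\end{theorem}

This differs from \cite[Theorem 1.4]{BGJ} in two ways. That statement has $\tau=0$, for which the event is empty. It also omits the positivity of $\cF_2^L$, which its proof uses, and which is automatic for $\eta\leq u_c$ but not in general. We do not revisit the finer phase portrait of \cite{BGJ}, which is a deterministic statement about bounded solutions of \eqref{eq:main}.

\subsection{Previous results}
On time scales of order one, the classical description of these dynamics is through two-time equations, derived in \cite{CHS,CK} and proved in \cite{BDG}; see \cite{DS} for certain disorder-dependent starting points. Bounding flows were introduced in \cite{BGJ} to treat arbitrary starting points, and are surveyed in \cite{Jag}. Sellke \cite{Sel} later identified the energy reached as $\beta\to\infty$. His lower bound is sharper than the energy bound of Theorem~\ref{thm:descent} in that limit, but does not give \eqref{eq:main}. His upper bound uses the gradient estimate of \cite{BGJ}.

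The only earlier proof of Theorem~\ref{thm:main} that we know is the original one, in \cite[Sections 3--5 and Appendix A]{BGJ}. It bounds a Sobolev norm of $H$, the $\cG^k$-norm, up to order four, by Gaussian comparison and an inductive formula for covariant derivatives. These bounds supply moduli of continuity for three trace statistics of $G$, which are then controlled uniformly on the sphere and inserted in Bochner's formula. Tightness comes from moment bounds for the diffusion and Kolmogorov's criterion. The $\cG^k$-norm is also the basic tool in later work on tensor PCA \cite{BGJ2,BGP,DaS}.

We keep the plan of \cite{BGJ}: estimate $L\su$ and $L\sv$ uniformly on the sphere, apply It\^o's formula, and bound the one remaining term using $Z_N$. Our Lemma~\ref{lem:tame} is a polynomial counterpart of the ladder relations of \cite[Lemma 3.5]{BGJ2}. Union bounds over a net for spectral statistics of the Hessian appear in \cite{BGJ} and in \cite{Sub}.

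The tool that replaces the Sobolev theory is also classical. Bernstein's inequality was used to bound random trigonometric polynomials by Salem and Zygmund \cite{SZ}, to bound gradients of polynomials in several variables by Kellogg \cite{Kel}, and to construct norming sets on spheres in \cite{JSW}. For recent uses in high dimension, see \cite[Lemma 2.7]{Gho} and \cite{LL}. Our contribution is to apply it to all the observables of the problem, including those that are nonlinear in $J$ and their images under $L$. The method is limited to polynomials, so it does not recover the $\cG^k$-estimates of \cite{BGJ} for infinite mixtures.

\section{Outline and ideas of proofs}\label{sec:outline}

\subsection{Plan of the proof of Theorem~\ref{thm:main}}
Every function that appears in the problem is a polynomial of bounded degree. On a great circle it is therefore a trigonometric polynomial, whose derivatives are controlled by its supremum. In Section~\ref{sec:poly} we draw two conclusions. First, once $\su$ is bounded, so are $\sv$ and all the functions $L^k\su$ and $L^k\sv$; this gives tightness and smoothness. Second, a polynomial is controlled by its values on a net of fixed mesh, so no modulus of continuity has to be estimated.

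In Section~\ref{sec:reg} we apply the second conclusion to three polynomials: $H$, the trace of its Euclidean Hessian, and the squared Frobenius norm of that Hessian. In Section~\ref{sec:proof} we compute $L\su$ and $L\sv$ from Euler's identity for homogeneous functions and pass to the limit. These three sections form the whole proof and do not use the rest of the present one.

\subsection{Proofs of Theorems~\ref{thm:descent} and~\ref{thm:climb}}
Set $a=2(p-1)+2\beta\Lambda_p$. Then $av_c=2p(p-1)$, so that
\begin{equation}\label{eq:F2}
\cF_2^L(u,v)=a(v_c-v)-2pu\,\cF_1(u,v)\,.
\end{equation}
In both theorems the event is an open subset of $C([0,T])^2$, with $T=\rho$ in the second. By tightness and the Portmanteau lemma, applied along near-minimizing starting points, it is enough to show that every limit path from Theorem~\ref{thm:main} lies in this open set.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:descent}}}]
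Take $\theta\in(0,1/\beta)$, put $\kappa=1-\theta\beta$, and consider the Lipschitz function
\[
m=v_c-v+\theta\max(\dot u,0)\,.
\]
Where $\dot u\leq0$, we have $pu\geq\beta v\geq0$, so $\dot v\geq a(v_c-v)$ by \eqref{eq:F2}. Hence $\dot m=-\dot v\leq-am$ almost everywhere on this set. Where $\dot u>0$, we use $\ddot u=\beta\dot v-p\dot u$ together with \eqref{eq:F2} and $u\leq K$ to get
\[
\dot m=-\kappa\dot v-\theta p\dot u\leq-\kappa am+(\kappa a\theta+2\kappa pK-\theta p)\,\dot u\,.
\]
Fix $\theta$ so close to $1/\beta$ that the last bracket is negative. Then $\dot m\leq-\kappa am$ almost everywhere on $\{m>0\}$. Since $U(0)\in W$, it follows that $v_c-v\leq m\leq C_1e^{-ct}$, with $c=\min(\kappa a,p/2)$. Integrating
\[
\tfrac{d}{dt}(u_c-u)=-p(u_c-u)+\beta(v_c-v)
\]
then gives $u_c-u\leq C_2e^{-ct}$. The constants depend only on $p,\beta,\Lambda_p$, so both bounds are less than $\eps$ for $t\geq C\log(2/\eps)$.
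\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:climb}}}]
Every limit path starts in the compact set $R=W\cap\{u\geq\eta,\,v\leq\delta\}$, on which $\cF_1\leq\beta\delta-p\eta<0$. By \eqref{eq:main}, its speed is bounded by a constant depending only on $p,\beta,\Lambda_p$. So there are $c,\rho>0$, independent of the path, such that $\dot u\leq-2c$ on $[0,\rho]$, and thus $u(0)-u(t)>ct$ on $[\tau,\rho]$. If $\cF_2^L>0$ on $R$, the same reasoning gives $\dot v\geq2c$ on $[0,\rho]$, after decreasing $c$ and $\rho$. Finally, \eqref{eq:F2} shows that $\cF_2^L>0$ on $[\eta,\infty)\times[0,\delta]$ when $\delta\leq v_c$.
\end{proof}

\section{Polynomial observables on spheres in large dimensions}\label{sec:poly}

\textbf{Notation.} We write $\|f\|=\sup_{\cS^N}|f|$, and $\hn,\hD$ for the Euclidean gradient and Laplacian. The letter $C$ denotes constants independent of $N$, which may change from line to line.

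Let $f$ be a polynomial on $\R^N$. For $x\in\cS^N$ and a unit vector $e\perp x$, consider its restriction to a great circle, $h(\theta)=f(x\cos\theta+\sqrt N e\sin\theta)$. Then
\begin{equation}\label{eq:circle}
\frac{h'(0)}{\sqrt N}=\g{\nabla f,e}\,,\qquad
\frac{h''(0)}{N}=\nabla^2f(e,e)=\hn^2f(e,e)-\frac{x\cdot\hn f}{N}\,.
\end{equation}
Summing over an orthonormal basis of $T_x\cS^N$ gives the familiar formulas
\begin{align}
\g{\nabla f,\nabla g}&=\hn f\cdot\hn g-\tfrac1N(x\cdot\hn f)(x\cdot\hn g)\,,\label{eq:grad}\\
\Delta f&=\hD f-\tfrac1N\hn^2f(x,x)-\tfrac{N-1}{N}\,x\cdot\hn f\,.\label{eq:lap}
\end{align}

We use Bernstein's inequality \cite[Chapter X]{Zyg}: a trigonometric polynomial $h$ of degree at most $d$ satisfies $\sup|h'|\leq d\sup|h|$.

\begin{lemma}\label{lem:bern}
Let $d\geq1$. There is a set $\Sigma\subset\cS^N$ of at most $(1+8d)^N$ points such that every polynomial $f$ of degree at most $d$ satisfies, on $\cS^N$,
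\[
|\nabla f|\leq\frac{d\|f\|}{\sqrt N}\,,\qquad|\nabla^2f|_{op}\leq\frac{d^2\|f\|}{N}\,,\qquad|\Delta f|\leq d^2\|f\|\,,\qquad\|f\|\leq2\max_\Sigma|f|\,.
\]
\end{lemma}

\begin{proof}
The function $h$ above is a trigonometric polynomial of degree at most $d$, bounded by $\|f\|$. The first two bounds follow from \eqref{eq:circle} and Bernstein's inequality, and the third by taking a trace.

Let $\Sigma$ be a Euclidean $\sqrt N/(4d)$-net of $\cS^N$. By the usual volume bound \cite[Lemma 5.2]{Ver}, it can be chosen with at most $(1+8d)^N$ points. Every point of $\cS^N$ is within geodesic distance $\sqrt N/(2d)$ of $\Sigma$, so the first bound gives $\|f\|\leq\max_\Sigma|f|+\frac12\|f\|$.
\end{proof}

\begin{definition}
A sequence of functions $f=f_N$ on $\cS^N$ is \emph{tame} if the $f_N$ are restrictions of polynomials of bounded degree and $\sup_N\|f_N\|<\infty$.
\end{definition}

\begin{lemma}\label{lem:tame}
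If $f$ and $g$ are tame, then so are $f+g$, $fg$, $\Delta f$ and $N\g{\nabla f,\nabla g}$. In particular, if $\su$ is tame, then $\sv$ is tame and $L$ maps tame sequences to tame sequences.
\end{lemma}

\begin{proof}
These functions are polynomials of bounded degree by \eqref{eq:grad}--\eqref{eq:lap}, and they are bounded by Lemma~\ref{lem:bern}. For the last claim, note that $\sv=N|\nabla\su|^2$ and $Lf=\Delta f+\beta N\g{\nabla\su,\nabla f}$.
\end{proof}

\begin{lemma}\label{lem:tight}
Fix a realization of the disorder for which $\su$ is tame, and any starting points $x_N$. If $f$ is tame, the laws of $f(X_\cdot)$ on $C([0,T])$ are tight. If $(f(X_\cdot),Lf(X_\cdot))$ converges in law to $(\phi,\psi)$ along a subsequence, then almost surely $\phi$ is $C^1$ and $\dot\phi=\psi$.
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
f(X_t)=f(x_N)+\int_0^tLf(X_s)\,ds+M_t\,,
\]
where $M$ is a martingale with $[M]_T=2\int_0^T|\nabla f(X_s)|^2ds\leq C/N$, by Lemma~\ref{lem:bern}. By Doob's inequality, $\sup_{t\leq T}|M_t|\to0$ in probability. Since $f$ and $Lf$ are tame, the paths $f(X_\cdot)-M$ are uniformly bounded and uniformly Lipschitz, so they lie in a fixed compact subset of $C([0,T])$. This proves tightness.

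The functional $(\phi,\psi)\mapsto\sup_{t\leq T}|\phi(t)-\phi(0)-\int_0^t\psi|$ is continuous, and its value at $(f(X_\cdot),Lf(X_\cdot))$ is $\sup_{t\leq T}|M_t|$. It therefore vanishes almost surely in the limit.
\end{proof}

\section{Regularity of the $p$-spin Hamiltonian}\label{sec:reg}

Let $A(x)=\hn^2H(x)$ be the full $N\times N$ Euclidean Hessian, and consider
\[
f_1=\su\,,\qquad f_2=\frac{\tr A}{\sqrt N}\,,\qquad f_3=\frac{|A|_F^2-p(p-1)N}{\sqrt N}\,,
\]
where $|\cdot|_F$ is the Frobenius norm. These are polynomials in $x$ of degree at most $2p$.

\begin{proposition}\label{prop:three}
There is $K=K(p)$ such that $\prob$-almost surely, $\|f_k\|\leq K$ for $k=1,2,3$ and all large $N$. In particular, $f_1,f_2,f_3$ are almost surely tame.
\end{proposition}

\begin{proof}
It suffices to find $C=C(p)$ such that, for all large $N$,
\begin{equation}\label{eq:mgf}
\E\, e^{\pm Nf_k(x)}\leq e^{CN}\qquad\text{for every }x\in\cS^N.
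\end{equation}
Indeed, Lemma~\ref{lem:bern} with $d=2p$, a union bound over $\Sigma$ and Markov's inequality then give
\[
\prob(\|f_k\|>K)\leq2(1+16p)^Ne^{CN-KN/2}\,.
\]
This is summable for large $K$, and the Borel--Cantelli lemma applies.

The law of $H$ is invariant under rotations, so we may take $x=\bn=(\sqrt N,0,\ldots,0)$. As $f_1(\bn)=-J_{1,\ldots,1}/\sqrt N$, the case $k=1$ is clear. If $p=1$ then $f_2=f_3=0$, so let $p\geq2$.

The entry $A_{ij}(\bn)$ is $N^{(p-2)/2}$ times the coefficient of $x_1^{p-2}x_ix_j$ in $H$, times an integer that is at most $p^2$ and equals $1$ when $1<i<j$. This coefficient is $N^{-(p-1)/2}$ times a sum of at most $p^2$ couplings, and of exactly $p(p-1)$ when $1<i<j$. Different pairs $i\leq j$ involve different couplings. Thus $A_{ij}(\bn)=\sigma_{ij}g_{ij}$, where $(g_{ij})_{i\leq j}$ are independent standard Gaussians and
\[
\sigma_{ij}^2\leq\frac CN\quad\text{for all }i\leq j\,,\qquad\sigma_{ij}^2=\frac{p(p-1)}{N}\quad\text{for }1<i<j\,.
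\]
So $f_2(\bn)$ is a centered Gaussian of variance at most $C/N$, which settles the case $k=2$. Moreover $\E|A(\bn)|_F^2=p(p-1)N+O(1)$, and hence
\[
Nf_3(\bn)=\sum_{i\leq j}s_{ij}(g_{ij}^2-1)+O(\sqrt N)\,,\qquad 0\leq s_{ij}\leq\frac{C}{\sqrt N}\,,
\]
where the $s_{ij}$ and the error term are deterministic. For a standard Gaussian $g$ and $|s|\leq\frac14$, we have $\E e^{s(g^2-1)}=e^{-s}(1-2s)^{-1/2}\leq e^{2s^2}$. Since $\sum_{i\leq j} s_{ij}^2\leq CN$, this gives \eqref{eq:mgf} for $k=3$.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $\lambda_p<\infty$, and $\limsup_NZ_N=\lambda_p$ almost surely.
\end{lemma}

\begin{proof}
For unit vectors $e,e'$, the quantity $A(x)(e,e')$ is a sum of $p(p-1)$ linear forms in $J$, each of norm $N^{-1/2}$. So $Z_N$ is a $p^2N^{-1/2}$-Lipschitz function of $J$. An $\ell$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2\ell^2)}$ \cite[Theorem 5.6]{BLM}. Taking $t=N^{-1/4}$, we get $Z_N-\E Z_N\to0$ almost surely. Finally, \eqref{eq:circle} and $x\cdot\hn H=pH$ give $G(e,e)=\nabla^2H(e,e)-p\su$ for unit tangent vectors $e$. By Lemma~\ref{lem:bern},
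\begin{equation}\label{eq:Z-bound}
Z_N\leq p(p+1)\|\su\|\,,
\end{equation}
so $\lambda_p\leq p(p+1)K$.
\end{proof}

\section{Tightness and the differential inequality}\label{sec:proof}

From now on, fix a realization of the disorder for which the conclusions of Proposition~\ref{prop:three} and Lemma~\ref{lem:Z} hold. Write $f\approx g$ if $\|f-g\|=O(N^{-1/2})$, and let
\[
\sw=\frac1NG(\nabla H,\nabla H)\,,\qquad\text{so that}\qquad|\sw|\leq Z_N\sv\,.
\]

\begin{lemma}\label{lem:gen}
We have $L\su\approx-p\su+\beta\sv$ and
\[
L\sv\approx2p(p-1)-2(p-1)\sv+2p\su(p\su-\beta\sv)-2\beta\sw\,.
\]
\end{lemma}

\begin{proof}
If $f$ is homogeneous of degree $d$, then $x\cdot\hn f=df$ and $\hn^2f(x,x)=d(d-1)f$. If $f$ is also tame, \eqref{eq:lap} becomes
\begin{equation}\label{eq:euler}
\Delta f=\hD f-d\Big(1+\frac{d-2}{N}\Big)f\approx\hD f-df\,.
\end{equation}
Since $\hD\su=-f_2/\sqrt N\approx0$, we get $\Delta\su\approx-p\su$. As $\g{\nabla H,\nabla\su}=-\sv$, the first claim follows.

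For the second, let $\sq=|\hn H|^2/N$, which is homogeneous of degree $2(p-1)$. On the sphere,
\[
\hn H=\nabla H-p\su\,x\,,\qquad\text{and so}\qquad\sv=\sq-p^2\su^2\,.
\]
In particular $\sq$ is tame. Differentiating twice and using \eqref{eq:grad},
\begin{align*}
\hD\sq&=\frac2N|A|_F^2+\frac2N\,\hn H\cdot\hn\tr A\\
&=2p(p-1)+\frac{2}{\sqrt N}\Big(f_3-N\g{\nabla\su,\nabla f_2}-p(p-2)\,\su f_2\Big)\,.
\end{align*}
The bracket is tame by Lemma~\ref{lem:tame}, so \eqref{eq:euler} gives $\Delta\sq\approx2p(p-1)-2(p-1)\sq$. Also, $\Delta(\su^2)=2\su\Delta\su+2\sv/N\approx-2p\su^2$. Together these yield
\begin{equation}\label{eq:lapv}
\Delta\sv\approx2p(p-1)-2(p-1)\sv+2p^2\su^2\,.
\end{equation}

It remains to compute the drift. By homogeneity $Ax=(p-1)\hn H$, so
\[
\hn\sq=\frac2NA\hn H=\frac2N\big(A\nabla H-p(p-1)\su\,\hn H\big)\,.
\]
Pairing with the tangent vector $\nabla H$ gives $\g{\nabla H,\nabla\sq}=2\sw-2p(p-1)\su\sv$. Since $\g{\nabla H,\nabla(\su^2)}=-2\su\sv$, we obtain
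\[
\g{\nabla H,\nabla\sv}=2\sw+2p\su\sv\,.
\]
Subtracting $\beta$ times this from \eqref{eq:lapv} proves the second claim.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
By Lemma~\ref{lem:tame}, $L^k\su$ and $L^k\sv$ are tame for every $k\geq0$. By Lemma~\ref{lem:tight}, their evolutions are tight, and in particular so is $U_N$.

Suppose that $U_N$ converges in law to $U=(u,v)$ along a subsequence. Pass to a further subsequence along which the countable family $(L^k\su(X_\cdot),L^k\sv(X_\cdot))_{k\geq0}$ converges jointly, in the product topology. By Lemma~\ref{lem:tight}, the limit at level $k+1$ is the derivative of the limit at level $k$. Hence $U$ is almost surely smooth, and $(\su,\sv,L\su,L\sv)(X_\cdot)$ converges in law to $(u,v,\dot u,\dot v)$.

Fix $\eps>0$. By Lemmas~\ref{lem:Z} and~\ref{lem:gen} and the boundedness of $\sv$, for all large $N$ we have
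\[
|L\su-\cF_1(\su,\sv)|\leq\eps\,,\qquad\cF_2^L(\su,\sv)-\eps\leq L\sv\leq\cF_2^U(\su,\sv)+\eps
\]
at every point of $\cS^N$. By Proposition~\ref{prop:three} and Lemma~\ref{lem:bern}, we also have $(\su,\sv)\in W$ there. These are closed conditions on paths, so $(u,v,\dot u,\dot v)$ satisfies them almost surely at all times. Letting $\eps\downarrow0$ along a sequence gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The estimates of Section~\ref{sec:reg} hold with deterministic constants outside events of vanishing probability. The same proof therefore applies to the laws of $U_N$ averaged over the disorder, for starting points that depend measurably on $H$.
\end{remark}

\appendix
\section{A lower bound on $\lambda_3$}\label{app}

This appendix is not used in the proofs above. For $p=3$, the closed-form constant in \cite[Remark 1.3]{BGJ} equals $\sqrt6(\sqrt2+1)<5.92$. We show that $\lambda_3\geq6$.

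The matrix $G(\bn)$ is a GOE matrix of size $N-1$ with off-diagonal variance $6/N$, so its top eigenvalue tends to $2\sqrt6$ in probability \cite[Theorem 2.1.22]{AGZ}. Let $e\perp\bn$ be a corresponding unit eigenvector. It depends only on the couplings with exactly one index equal to $1$, and so it is independent of the restriction of $H$ to $\bn^\perp$.

Since $A(x)$ is linear in $x$, there is a vector $b\in e^\perp$ with $b\cdot y=A(\sqrt Ny)(e,e)$ for all $y\in e^\perp$. The component of $b$ along $\bn$ is the eigenvalue above. To find the other components, condition on $e$ and rotate $\bn^\perp$ so that $e$ is the second coordinate vector; this preserves the law of the restriction of $H$. For $3\leq j\leq N$, we then have $b_j=2N^{-1/2}(J_{j,2,2}+J_{2,j,2}+J_{2,2,j})$, and these are independent centered Gaussians of variance $12/N$. Thus $|b|^2\to24+12=36$ in probability. At $x=\sqrt Nb/|b|$, the vector $e$ is tangent to $\cS^N$ and $G(x)(e,e)=|b|$. So $Z_N\geq|b|$, and $\lambda_3\geq6$.

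\end{document}
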